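\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbf K}
\newcommand{\Lie}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\Hol}{\mathcal C}
\newcommand{\LL}{\mathbb L}
\newcommand{\Eq}{\mathrm E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

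\title{A change of variables and an energy estimate give well-posedness
of stochastic geometric transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bethencourt de Le\'on and Takao that
the advection of $k$-forms by a bounded H\"older drift and a nondegenerate
transport noise is well-posed in $L^p$. We apply the Zvonkin diffeomorphism to
the transport equation itself. The new equation has Lipschitz coefficients in
It\^o form, and its uniqueness follows from one $L^2$ estimate. The argument
treats all degrees $k$ together. It needs no It\^o--Wentzell formula, no
convergence of commutators and no stability theory for stochastic flows. It also
removes the lower bound on the divergence that was assumed for existence, and
the additional integrability that was assumed for uniqueness in degrees $0$
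and $n$.

\medskip\noindent\textbf{Keywords:} well-posedness by noise, Lie transport,
differential forms, Zvonkin transform, doubling of variables.

\noindent\textbf{MSC Classification:} 60H50, 60H15, 35R25.
\end{abstract}

\tableofcontents

\section{Introduction}

This work gives a simple route to existence and uniqueness for the Cauchy problem
\begin{equation}\label{spde}
\dd\K_t+\Lie_b\K_t\,\dd t+\sum_{i=1}^N\Lie_{\xi_i}\K_t\circ\dd W^i_t=0
\quad\text{on }[0,T]\times\R^n,\qquad \K|_{t=0}=\K_0,
\end{equation}
in which
\begin{itemize}
\item the unknown $\K_t$ is a random $k$-form, $0\le k\le n$, and the datum
$\K_0$ is deterministic;
\item $\Lie_u$ is the Lie derivative along $u$;
\item the drift $b$ is only H\"older continuous in space, while the fields
$\xi_i$ are of class $C^2$ and span $\R^n$ uniformly;
\item $W$ is a Brownian motion in $\R^N$, and $\circ$ marks the Stratonovich
integral.
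\end{itemize}
Bethencourt de Le\'on and Takao \cite{BT} proved that, under conditions on the
derivative of $b$, this problem has exactly one $L^p$-solution, namely the
push-forward of $\K_0$ by the stochastic flow. We reprove their theorem, asking
of the derivative of $b$ only what is needed to write down the equation.

\subsection{Background and motivations}

The usual treatment of H\"older drifts, due to Flandoli, Gubinelli and Priola
\cite{FGP}, has two stages. A deterministic change of variables $\Psi_t$, going
back to Zvonkin \cite{Zv}, is used to construct a differentiable flow $\phi_t$.
A weak solution is then mollified and pulled back by $\phi_t$. Most of the work
lies in the second stage, because $\phi_t$ is random and has little more than
one derivative.

The map $\Psi_t$, in contrast, is deterministic and has two derivatives. Since
Lie transport is natural under diffeomorphisms, one can hope to apply $\Psi_t$
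directly to \eqref{spde}, by a change of test form. We show that this works,
and that it replaces the second stage by an elementary estimate.

\subsection{Physical interpretation}

In the stochastic fluid models of Holm \cite{Holm}, equation \eqref{spde}
governs the quantities frozen into the fluid: a passive scalar for $k=0$, a
density for $k=n$, and a magnetic field for $k=2$, $n=3$. Being frozen in does
not depend on the coordinates of the observer. We choose moving coordinates in
which the It\^o drift of the particles is Lipschitz.

\subsection{Overview of related results}

Most earlier work concerns constant noise fields. For $k=0$, bounded solutions
were shown to be unique in \cite{FGP} if $\dv b\in L^r$ with $r>2$, or if
$\dv b\in L^1_{loc}$ and the H\"older exponent exceeds $1/2$. For $k=n$,
\O rke \cite{Or} treats measure-valued solutions with no condition on $\dv b$,
and \cite{BFGM} develops a duality method for integrable drifts. The magnetic
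case is studied in \cite{FMN,FO}; the uniqueness in \cite{FO} is among solutions
adapted to the Brownian filtration. Without noise, the transport of normal
currents by Lipschitz fields is solved in \cite{BDR}.

The closest work is \cite{BT}, which contains the only proof we know for general
$k$ and variable $\xi_i$. There, uniqueness rests on an It\^o--Wentzell formula
for $k$-forms and on the convergence of a commutator and a double commutator of
DiPerna--Lions type \cite{DL}. The degrees $0$ and $n$ are treated again using
Sobolev regularity of the Jacobian. The representation formula rests on
stability estimates for the flow and on a weighted H\"older estimate for its
derivative.

The ideas we combine have precedents. The resolvent form of the Zvonkin
transform and the resulting flow come from \cite{FGP}; see \cite{FGP2} for
variable noise. The transform has been applied to singular parabolic equations,
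for instance in \cite{ZZZ}. Weak compactness is used for existence in
\cite{FGP,BT}. The lift in Subsection \ref{sec:lift} is the complete lift of
differential geometry \cite{YI}, and It\^o's formula for a pulled-back form is
due to Kunita \cite{Ku81}. Uniqueness for a linear SPDE by smoothing and an
$L^2$ estimate is the method of Kurtz and Xiong \cite{KX}. We carry it out by
doubling the variables, and the kernel bound we obtain is a relative of the
commutator bounds in \cite{DL,BT}.

\subsection{Contributions}

Our proof has three parts.
\begin{enumerate}
\item We write \eqref{spde} in an It\^o form that contains only first
derivatives of the coefficients. For regular coefficients, It\^o's formula shows
that the push-forward is a solution, and a weak limit gives existence in general
(Section \ref{sec:existence}).
\item We prove uniqueness when the It\^o coefficients have bounded first
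derivatives (Proposition \ref{prop:energy}). Only a uniform bound on one
explicit kernel is needed.
\item We show that $\Psi_t$ carries solutions of \eqref{spde} to solutions of
such an equation (Proposition \ref{prop:conj}). This gives uniqueness and the
representation formula at once.
\end{enumerate}
Beyond standard stochastic calculus we quote two classical theorems, both also
used in \cite{BT}: the Schauder estimate, and Kunita's flow theorem for regular
coefficients. No result of \cite{BT} is used. In particular, the auxiliary flow
estimates proved there play no role and are not reproved.

\section{Preliminaries}

\subsection{H\"older spaces and notations}

For $r\ge0$, let $\Hol^r$ be the space of Borel functions $f(t,x)$, with values
in a finite-dimensional space, such that
$\norm f_r:=\sup_t\norm{f(t,\cdot)}_{C^r_b(\R^n)}<\infty$. Spatial derivatives
are written $D$, and $u\cdot Df$ and $D^2f(u,u)$ are the componentwise first and
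second derivatives in the direction $u$. The statement $\partial_tf=g$ means
that $f(t,x)-f(s,x)=\int_s^tg(r,x)\,\dd r$ for all $s,t,x$. Compositions and
inverses of time-dependent maps are taken at fixed time. We fix an even
mollifier $\rho^\eps=\eps^{-n}\rho(\cdot/\eps)$ on $\R^n$, supported in
$\{|x|\le\eps\}$.

Throughout, $2\le p<\infty$, $1/p+1/q=1$ and $m:=n-k$. For functions of
$(t,x)$, the class $L^q_{loc}$ means $L^q$ on $[0,T]\times B$ for every ball
$B$. The process $W$ is a Brownian motion relative to a filtration that
satisfies the usual conditions and may be larger than its own. We write $\LL^p$
for the space of progressively measurable $k$-forms in
$L^p(\Omega\times[0,T]\times\R^n)$.

\subsection{Forms and lifts}\label{sec:lift}

A \emph{test form} is a smooth compactly supported $m$-form. We pair $k$-forms
with $m$-forms by $\pair\K\theta:=\int\K\wedge\theta$. For an
orientation-preserving $C^1$-diffeomorphism $F$, the change of variables formula
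reads
\begin{equation}\label{cov}
\pair{F_*\K}\theta=\pair\K{F^*\theta}.
\end{equation}

An $m$-form $\theta$ is a scalar function of $(x,v)=(x,v_1,\dots,v_m)$ that is
multilinear and alternating in $v$. Let $\nabla$ be the derivative in $(x,v)$.
The \emph{lift} of a map or vector field $f:\R^n\to\R^n$ is
\[
\hat f(x,v):=\big(f(x),Df(x)v_1,\dots,Df(x)v_m\big).
\]
It is linear in $f$. The chain rule and the product rule give
\begin{equation}\label{liftrules}
\widehat{f\circ g}=\hat f\circ\hat g,\qquad
\widehat{u\cdot Df}=\hat u\cdot\nabla\hat f,\qquad
\widehat{D^2f(u,u)}=\nabla^2\hat f(\hat u,\hat u),
\end{equation}
for $g,u\in C^1$ and $f$ of class $C^1$, $C^2$, $C^3$, respectively. In the last
identity, for example, the $v_j$-component of each side is
$D^3f(u,u,v_j)+2D^2f(u,Du\,v_j)$. In this notation,
\begin{equation}\label{lie}
F^*\theta=\theta\circ\hat F,\qquad
\Lie_u\theta=\hat u\cdot\nabla\theta=u\cdot D\theta+M_u\theta,
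\end{equation}
where $(M_u\theta)(x,v):=\sum_j\theta(x,v_1,\dots,Du(x)v_j,\dots,v_m)$. Thus
$M_u$ is a matrix acting on the components of $\theta$, and its entries are
fixed linear combinations of those of $Du$. For rough $u$ we read them as
distributions. Note that $M_u=\dv u$ if $k=0$, and $M_u=0$ if $k=n$.

\subsection{Results from parabolic and stochastic analysis}

\begin{theorem}[Schauder estimate {\cite[Theorems 2.4 and 2.5]{KP}}]
\label{thm:schauder}
Let $\gamma\in(0,1)$ and $\lambda\ge1$. On $[0,\infty)\times\R^n$, let
$a,\beta,f\in\Hol^\gamma$, where $a$ is a symmetric matrix with $a\ge cI$,
$c>0$. Then
\[
\partial_tu+\tfrac12\,a:D^2u+\beta\cdot Du-\lambda u=f
\]
has exactly one solution $u\in\Hol^{2+\gamma}$, and
$\norm u_{2+\gamma}\le C\norm f_\gamma$. The constant depends only on
$n,\gamma,\lambda,c$ and upper bounds for $\norm a_\gamma$ and
$\norm\beta_\gamma$.
\end{theorem}

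Consider the It\^o equation
\begin{equation}\label{sde}
\dd X_t=\beta(t,X_t)\,\dd t+\sum_i\xi_i(t,X_t)\,\dd W^i_t .
\end{equation}
We say that $(\beta,\xi)$ \emph{generates a $C^1$-flow} if \eqref{sde} has a
unique strong solution from each $(s,x)$, with a version $\phi_{s,t}(x)$ that
almost surely has the following properties. Each $\phi_{s,t}$ is a
diffeomorphism, $\phi_{s,s}=\mathrm{id}$,
$\phi_{t,r}\circ\phi_{s,t}=\phi_{s,r}$, and $\phi_{s,t}$, $\phi_{s,t}^{-1}$ and
their first spatial derivatives are continuous in $(s,t,x)$. By continuity, the
maps $\phi_t:=\phi_{0,t}$ preserve orientation.

\begin{theorem}[Kunita {\cite[Chapter II]{Ku84}, \cite[Section 4.6]{Ku90}}]
\label{thm:kunita}
If $\beta,\xi_i\in\Hol^{1+\gamma}$ for some $\gamma\in(0,1)$, then $(\beta,\xi)$
generates a $C^1$-flow, and $J_t=D\phi_t(x)$ satisfies
\[
\dd J_t=D\beta(t,\phi_t(x))J_t\,\dd t+\sum_iD\xi_i(t,\phi_t(x))J_t\,\dd W^i_t,
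\qquad J_0=I.
\]
\end{theorem}

\section{Assumptions and main results}

\subsection{Assumptions}

\begin{hypothesis}\label{h1}
For some $\alpha\in(0,1)$ and $c>0$, we have $b\in\Hol^\alpha$,
$\xi_i\in\Hol^2$, and $a:=\sum_i\xi_i\otimes\xi_i\ge cI$.
\end{hypothesis}

\begin{hypothesis}\label{h2}
$M_b\in L^q_{loc}$. Equivalently, since $b$ is bounded,
$\Lie_b\theta\in L^q([0,T]\times\R^n)$ for every test form $\theta$.
\end{hypothesis}

The characteristics of \eqref{spde} are the solutions of \eqref{sde} with the
It\^o drift
\begin{equation}\label{itodrift}
\beta=b+\tfrac12\sum_i\xi_i\cdot D\xi_i .
\end{equation}
The correction lies in $\Hol^1$. Hence $\beta\in\Hol^\alpha$ under Hypothesis
\ref{h1}, and $M_\beta\in L^q_{loc}$ if Hypothesis \ref{h2} also holds.

\subsection{Notion of solution}

We shall need the equation for several sets of coefficients. Let $\beta$ be any
bounded Borel field with $M_\beta\in L^q_{loc}$, and let $\xi_i\in\Hol^1$. The
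generator of the lift of \eqref{sde} is
\begin{equation}\label{gen}
\A_{\beta,\xi}\,\theta:=\hat\beta\cdot\nabla\theta
+\tfrac12\sum_i\nabla^2\theta(\hat\xi_i,\hat\xi_i).
\end{equation}
Separating the derivatives in $x$ from those in $v$, we find that on $m$-forms
\begin{equation}\label{gencoord}
\A_{\beta,\xi}\,\theta=\beta\cdot D\theta
+\sum_i\Big(\tfrac12D^2\theta(\xi_i,\xi_i)+M_{\xi_i}(\xi_i\cdot D\theta)\Big)
+Q\theta ,
\end{equation}
where $Q$ is $M_\beta$ plus a matrix that is quadratic in the $D\xi_i$. For
rough $\beta$, we take \eqref{gencoord} as the definition.

\begin{definition}[$L^p$-solution]\label{def:sol}
A process $\K\in\LL^p$ \emph{solves} $\Eq(\beta,\xi)$ with datum $\K_0\in L^p$
if, for every test form $\theta$,
\begin{equation}\label{weak}
\pair{\K_t}\theta=\pair{\K_0}\theta
+\int_0^t\pair{\K_s}{\A_{\beta,\xi}\,\theta}\,\dd s
+\sum_i\int_0^t\pair{\K_s}{\Lie_{\xi_i}\theta}\,\dd W^i_s
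\end{equation}
in $H:=L^2(\Omega\times[0,T])$. An \emph{$L^p$-solution} of \eqref{spde} is a
solution of $\Eq(\beta,\xi)$ with $\beta$ given by \eqref{itodrift}.
\end{definition}

For a deterministic time-dependent $m$-form $\eta$, H\"older's inequality and
It\^o's isometry give
\begin{equation}\label{cont}
\begin{aligned}
\norm{\pair\K\eta}_H+\Big\lVert\int_0^\cdot\pair\K\eta\,\dd W^i\Big\rVert_H
&\le C\norm\K_{\LL^p}\sup_t\norm{\eta_t}_{L^q},\\
\Big\lVert\int_0^\cdot\pair\K\eta\,\dd s\Big\rVert_H
&\le C\norm\K_{\LL^p}\norm\eta_{L^q([0,T]\times\R^n)}.
\end{aligned}
\end{equation}
These bounds give a meaning to \eqref{weak} and justify our passages to the
limit in it.

\begin{remark}\label{rem:same}
This is the notion of solution in \cite[Definition 6]{BT}. There, $\K$ is tested
against a $k$-form $\Theta$ in the $L^2$ inner product, which amounts to our
pairing with the Hodge dual $\theta=\star\Theta$. Since $\Lie_u$ is a derivation
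and maps $n$-forms to exact ones, its $L^2$-adjoint satisfies
$\star\Lie_u^*\Theta=-\Lie_u\theta$. Moreover, for $\xi_i\in\Hol^2$,
\eqref{liftrules} and \eqref{lie} give
\[
\Lie_{\xi_i}^2\theta=\nabla^2\theta(\hat\xi_i,\hat\xi_i)
+\Lie_{\xi_i\cdot D\xi_i}\theta,
\qquad\text{so that}\qquad
\A_{\beta,\xi}=\Lie_b+\tfrac12\sum_i\Lie_{\xi_i}^2
\]
under \eqref{itodrift}. The two weak equations are therefore the same. In place
of progressive measurability, \cite{BT} asks for a continuous adapted version of
each $\pair{\K_t}\theta$. The right-hand side of \eqref{weak} is such a version.
Conversely, if these versions exist, we obtain a progressive representative of
$\K$ by expanding it on each ball in an orthonormal basis of smooth compactly
supported forms.
\end{remark}

\subsection{Main results}

\begin{theorem}[Well-posedness]\label{thm:main}
Let $0\le k\le n$ and $2\le p<\infty$, and assume Hypotheses \ref{h1} and
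\ref{h2}. The pair $(\beta,\xi)$, with $\beta$ as in \eqref{itodrift}, generates
a $C^1$-flow $\phi$. For a $k$-form $\K_0\in L^p$, set $\K_t:=(\phi_t)_*\K_0$.
\begin{enumerate}[(i)]
\item \emph{Existence.} $\K$ is an $L^p$-solution of \eqref{spde}, adapted to
the filtration of $W$. Its pairings with test forms are continuous in time, and
$\sup_t\E\norm{\K_t}_{L^p}^p\le C\norm{\K_0}_{L^p}^p$.
\item \emph{Uniqueness.} Every $L^p$-solution with datum $\K_0$ equals $\K$ in
$\LL^p$. A version whose pairings with test forms are continuous in time almost
surely equals $\K_t$ for every $t$.
\item \emph{Continuity.} If $\K_0$ is continuous, then $\K$ is almost surely
continuous on $[0,T]\times\R^n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains Theorems 3, 4, 5 and Corollary 6 of \cite{BT}.
Indeed, Hypothesis 1 there implies our Hypothesis \ref{h1}, and Hypothesis 2(i)
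there is our Hypothesis \ref{h2}, by Remark \ref{rem:same}. The latter holds
whenever $Db\in L^q_{loc}$. It reduces to $\dv b\in L^q_{loc}$ for $k=0$ and is
void for $k=n$, whereas \cite[Theorem 5]{BT} assumes $\dv b\in L^r$ with $r>2$
and $r>2q$, respectively. The lower bound on $\dv b$ in
\cite[Hypothesis 2(ii)]{BT} is not needed.
\end{remark}

\section{Construction of the stochastic flow}\label{sec:flow}

Assume Hypothesis \ref{h1}, let $\beta$ be as in \eqref{itodrift}, and freeze
the coefficients after time $T$. Fix $\gamma=\alpha/2$. Put
$\beta^\eps:=\rho^\eps*\beta$ for $0<\eps\le1$ and $\beta^0:=\beta$, so that
$\norm{\beta^\eps}_\gamma\le\norm\beta_\gamma$ and
$\norm{\beta^\eps-\beta}_\gamma\to0$. Let
$L^\eps:=\beta^\eps\cdot D+\frac12a:D^2$. The superscript is omitted when
$\eps=0$.

\begin{lemma}[Zvonkin maps]\label{lem:zv}
There are $\lambda\ge1$ and maps $\Psi^\eps_t(x)=x+\psi^\eps(t,x)$,
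$0\le\eps\le1$, such that
\begin{equation}\label{zv}
(\partial_t+L^\eps)\Psi^\eps=\lambda\psi^\eps
\end{equation}
and
\begin{enumerate}[(a)]
\item $|D\psi^\eps|\le1/2$ and $\sup_\eps\norm{\psi^\eps}_{2+\gamma}<\infty$;
\item $\norm{\psi^\eps-\psi}_{2+\gamma}\to0$ as $\eps\to0$;
\item $\psi^\eps\in\Hol^{3+\gamma}$ and
$\partial_t\psi^\eps\in\Hol^{1+\gamma}$ for each $\eps>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{zv} reads $(\partial_t+L^\eps-\lambda)\psi^\eps=-\beta^\eps$,
which Theorem \ref{thm:schauder} solves componentwise. The function
$\lambda\psi^\eps(t/\lambda,x/\sqrt\lambda)$ solves an equation of the same type
with $1$ in place of $\lambda$. The rescaling keeps $c$ and does not increase
the norms of the coefficients or of the right-hand side. Hence
$|D\psi^\eps|\le C\lambda^{-1/2}$ with $C$ independent of $\lambda$ and $\eps$.
Fixing $\lambda$ large, we obtain (a).

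For (b), apply Theorem \ref{thm:schauder} to
\[
(\partial_t+L-\lambda)(\psi^\eps-\psi)=(\beta-\beta^\eps)\cdot D\Psi^\eps .
\]
For (c), let $\delta_hf:=(f(\cdot+h)-f)/|h|$ be a spatial difference quotient.
Then
\[
(\partial_t+L^\eps-\lambda)\delta_h\psi^\eps
=-\delta_h\beta^\eps\cdot D\Psi^\eps(\cdot+h)
-\tfrac12\,\delta_ha:D^2\psi^\eps(\cdot+h).
\]
As $\beta^\eps,a\in\Hol^2$, the right-hand side is bounded in $\Hol^\gamma$
uniformly in $h$. So $\delta_h\psi^\eps$ is bounded in $\Hol^{2+\gamma}$, which
gives $\psi^\eps\in\Hol^{3+\gamma}$. The claim on $\partial_t\psi^\eps$ follows
from \eqref{zv}.
\end{proof}

By (a), each $\Psi^\eps_t$ is an orientation-preserving diffeomorphism, and the
push-forwards by $\Psi^\eps_t$ and by its inverse are bounded on $L^p$,
uniformly in $t$ and $\eps$. The fields
\begin{equation}\label{newcoef}
\mu^\eps:=\lambda\psi^\eps\circ(\Psi^\eps)^{-1},\qquad
\sigma_i^\eps:=(\xi_i\cdot D\Psi^\eps)\circ(\Psi^\eps)^{-1}
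\end{equation}
are bounded in $\Hol^{1+\gamma}$ uniformly in $\eps$. By Theorem
\ref{thm:kunita}, $(\mu^\eps,\sigma^\eps)$ generates a $C^1$-flow
$\varphi^\eps$.

\begin{corollary}\label{cor:flow}
For $0\le\eps\le1$, the pair $(\beta^\eps,\xi)$ generates the $C^1$-flow
\begin{equation}\label{flowconj}
\phi^\eps_{s,t}=(\Psi^\eps_t)^{-1}\circ\varphi^\eps_{s,t}\circ\Psi^\eps_s .
\end{equation}
\end{corollary}

\begin{proof}
We drop $\eps$. By \eqref{zv}, $\partial_t\Psi\in\Hol^\gamma$. So $\psi$ is
Lipschitz in time, and by interpolation $D\Psi$ and $D^2\Psi$ are continuous in
$(t,x)$. The same holds for $\Psi^{-1}$, whose time derivative is
$-[(D\Psi)^{-1}\partial_t\Psi]\circ\Psi^{-1}\in\Hol^\gamma$. It\^o's formula
extends to such maps by mollification in time (see \cite[Lemma 3]{FGP}). Hence
$X$ is an It\^o process if and only if $Y_t=\Psi_t(X_t)$ is. If
$\dd X=u\,\dd t+\sum_ig_i\,\dd W^i$, then
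\[
\dd Y=\Big(\partial_t\Psi+u\cdot D\Psi+\tfrac12\sum_iD^2\Psi(g_i,g_i)\Big)\dd t
+\sum_ig_i\cdot D\Psi\,\dd W^i .
\]
Since $D\Psi$ is invertible, \eqref{zv} and \eqref{newcoef} show that $Y$ solves
the equation with coefficients $(\mu,\sigma)$ exactly when $g_i=\xi_i(t,X_t)$
and $u=\beta(t,X_t)$.
\end{proof}

\section{Existence of stochastic solutions}\label{sec:existence}

\subsection{Existence for regular coefficients}

\begin{proposition}\label{prop:regular}
Let $\beta,\xi_i$ be any fields in $\Hol^{1+\gamma}$, with flow $\phi$, and let
$\K_0\in L^p$. Then $\K_t=(\phi_t)_*\K_0$ solves $\Eq(\beta,\xi)$, and
$\sup_t\E\norm{\K_t}^p_{L^p}\le C\norm{\K_0}^p_{L^p}$. The constant depends only
on $n,N,p,T$ and upper bounds for $|D\beta|$ and $|D\xi_i|$.
\end{proposition}

\begin{proof}
The matrix $J_t=D\phi_t(x)$ solves a linear equation with bounded coefficients.
So does its inverse:
\[
\dd J^{-1}=J^{-1}\Big(\sum_i(D\xi_i)^2-D\beta\Big)\dd t
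-\sum_iJ^{-1}D\xi_i\,\dd W^i .
\]
All moments of $J$ and $J^{-1}$ are therefore bounded uniformly in $(t,x)$.
Changing variables,
\[
\E\norm{\K_t}^p_{L^p}
\le C\int|\K_0(x)|^p\,\E\big[|J_t^{-1}|^{kp}\det J_t\big]\,\dd x
\le C\norm{\K_0}^p_{L^p}.
\]

By Theorem \ref{thm:kunita}, $\hat\phi_t(x,v)$ solves the It\^o equation with
coefficients $(\hat\beta,\hat\xi)$. For a test form $\theta$, It\^o's formula
applied to $\theta(\hat\phi_t(x,v))$ gives
\[
\phi_t^*\theta=\theta+\int_0^t\phi_s^*\A_{\beta,\xi}\,\theta\,\dd s
+\sum_i\int_0^t\phi_s^*\Lie_{\xi_i}\theta\,\dd W^i_s .
\]
At the point $x$, the integrands are bounded by
$C|J_s|^m\mathbf 1_{\{\phi_s(x)\in\supp\theta\}}$. The $H$-norm of this
quantity decays faster than any power of $|x|$, because all moments of
$\phi_s(x)-x$ are bounded uniformly in $(s,x)$. The stochastic Fubini theorem
thus allows us to pair the identity with $\K_0$. By \eqref{cov}, the result is
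\eqref{weak}.
\end{proof}

\subsection{Existence for H\"older drift}

We return to the coefficients of Theorem \ref{thm:main}. If the $m$-forms
$\eta^\eps$ are bounded in $\Hol^1$ and supported in a fixed ball, then
Hypothesis \ref{h2} gives
\begin{equation}\label{error}
(\A_{\beta,\xi}-\A_{\beta^\eps,\xi})\eta^\eps
=(\beta-\beta^\eps)\cdot D\eta^\eps+(M_\beta-\rho^\eps*M_\beta)\eta^\eps
\longrightarrow0\quad\text{in }L^q([0,T]\times\R^n).
\end{equation}

\begin{proposition}\label{prop:exist}
Under Hypotheses \ref{h1} and \ref{h2}, equation \eqref{spde} has an
$L^p$-solution for each $\K_0\in L^p$.
\end{proposition}

\begin{proof}
Let $\K^\eps_t:=(\phi^\eps_t)_*\K_0$. By \eqref{flowconj} and the bound in
Proposition \ref{prop:regular}, applied to $(\mu^\eps,\sigma^\eps)$,
\begin{equation}\label{uniform}
\sup_{0\le\eps\le1}\ \sup_t\ \E\norm{\K^\eps_t}^p_{L^p}\le C\norm{\K_0}^p_{L^p}.
\end{equation}
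So $\K^\eps$ converges weakly in $\LL^p$ along a sequence $\eps\to0$. For
$\eps>0$, Proposition \ref{prop:regular} also applies to $(\beta^\eps,\xi)$ and
shows that $\K^\eps$ solves $\Eq(\beta^\eps,\xi)$. By \eqref{cont} and
\eqref{error} with $\eta^\eps=\theta$, it satisfies \eqref{weak} for
$(\beta,\xi)$ up to an error that tends to zero in $H$. By \eqref{cont} again,
the terms of \eqref{weak} that contain the unknown are bounded linear maps
$\LL^p\to H$, hence weakly continuous. The weak limit is therefore a solution.
\end{proof}

\section{Uniqueness of stochastic solutions}\label{sec:uniqueness}

\subsection{Uniqueness for regular coefficients}

\begin{proposition}\label{prop:energy}
Let $\beta,\xi_i$ be any fields in $\Hol^1$. Then $\Eq(\beta,\xi)$ has at most
one solution with a given datum.
\end{proposition}

\begin{proof}
By linearity, let $\K$ be a solution with $\K_0=0$. We identify $\K$ with the
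vector-valued function for which $\K\wedge\theta=\K\cdot\theta\,\dd x$, where
$\theta$ stands for its vector of components.

\step{Step 1. Reduction to $L^2$.}
Let $w(x):=(1+|x|^2)^{-n}$ and $U:=w\K$. By H\"older's inequality,
$U\in L^2(\Omega\times[0,T]\times\R^n)$. Testing against $w\theta$ and using
\eqref{lie} and \eqref{gencoord}, we find that $U$ satisfies \eqref{weak} with
$\Lie_{\xi_i}$ and $\A_{\beta,\xi}$ replaced by
\[
B_i\theta=\xi_i\cdot D\theta+P_i\theta,\qquad
A\theta=\beta\cdot D\theta
+\sum_i\Big(\tfrac12D^2\theta(\xi_i,\xi_i)+P_i(\xi_i\cdot D\theta)\Big)+R\theta .
\]
Here $P_i=M_{\xi_i}+(\xi_i\cdot Dw/w)I$. The matrices $P_i$ and $R$ are bounded,
because $Q$, $M_{\xi_i}$, $Dw/w$ and $D^2w/w$ are.

\step{Step 2. Doubling the variables.}
For a test form $\theta$, It\^o's formula gives, for almost every $t$,
\[
\E\pair{U_t}\theta^2=\E\int_0^t\Big(
\pair{U_s}{A\theta}\pair{U_s}\theta+\pair{U_s}\theta\pair{U_s}{A\theta}
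+\sum_i\pair{U_s}{B_i\theta}^2\Big)\dd s .
\]
Write each product as a double integral, in $x$ and $y$. Take
$\theta=\rho^\eps(\cdot-z)e$, sum over an orthonormal basis of constant
$m$-forms $e$, and integrate in $z$. We have
\[
\int\rho^\eps(x-z)\rho^\eps(y-z)\,\dd z=\kappa(x-y),
\qquad\kappa:=\rho^\eps*\rho^\eps,
\]
so a derivative in $x$ produces $D\kappa$, and a derivative in $y$ produces
$-D\kappa$. By Fubini's theorem, for almost every $t$,
\begin{equation}\label{doubled}
\E\norm{\rho^\eps*U_t}_{L^2}^2
=\E\int_0^t\!\iint U_s(x)\cdot G_s(x,y)\,U_s(y)\,\dd x\,\dd y\,\dd s .
\end{equation}
To display the matrix $G$, we evaluate $\kappa$ at $x-y$, unprimed coefficients
at $x$ and primed coefficients at $y$, and we sum over $i$. The three products
contribute, in order,
\begin{align*}
&\big[\tfrac12D^2\kappa(\xi_i,\xi_i)+\beta\cdot D\kappa\big]I
+(\xi_i\cdot D\kappa)P_i+\kappa R,\\
&\big[\tfrac12D^2\kappa(\xi_i',\xi_i')-\beta'\cdot D\kappa\big]I
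-(\xi_i'\cdot D\kappa)P_i'^{\top}+\kappa R'^{\top},\\
&-D^2\kappa(\xi_i,\xi_i')I+(\xi_i\cdot D\kappa)P_i'^{\top}
-(\xi_i'\cdot D\kappa)P_i+\kappa P_iP_i'^{\top}.
\end{align*}
Their sum is
\begin{equation}\label{kernel}
\begin{aligned}
G={}&\big[\tfrac12D^2\kappa(\xi_i-\xi_i',\xi_i-\xi_i')
+(\beta-\beta')\cdot D\kappa\big]I\\
&+\big((\xi_i-\xi_i')\cdot D\kappa\big)(P_i+P_i'^{\top})
+\kappa\,(R+R'^{\top}+P_iP_i'^{\top}).
\end{aligned}
\end{equation}

\step{Step 3. Conclusion.}
We have $|D^j\kappa|\le C\eps^{-n-j}$ for $j\le2$, and $|x-y|\le2\eps$ on the
support of $G$. Each derivative of $\kappa$ in \eqref{kernel} comes with an
increment of a Lipschitz coefficient. Hence
$|G|\le C\eps^{-n}\mathbf 1_{\{|x-y|\le2\eps\}}$, and \eqref{doubled} and
Young's inequality give
\[
\E\norm{\rho^\eps*U_t}_{L^2}^2\le C\int_0^t\E\norm{U_s}_{L^2}^2\,\dd s,
\]
with $C$ independent of $\eps$. Let $\eps\to0$ along a sequence. Gr\"onwall's
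lemma, applied to the integrable function $t\mapsto\E\norm{U_t}^2_{L^2}$, yields
$U=0$.
\end{proof}

\subsection{Uniqueness for H\"older drift}

\begin{proposition}[Change of variables]\label{prop:conj}
Assume Hypotheses \ref{h1} and \ref{h2}. If $\K$ is an $L^p$-solution of
\eqref{spde}, then $(\Psi_t)_*\K_t$ solves $\Eq(\mu,\sigma)$ with datum
$(\Psi_0)_*\K_0$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Time-dependent test forms.}
Let $\eta\in\Hol^2$ be an $m$-form supported in a fixed ball, with
$\partial_t\eta$ bounded and with $\eta,D\eta$ continuous in $(t,x)$. We claim
that
\begin{equation}\label{weaktime}
\pair{\K_t}{\eta_t}=\pair{\K_0}{\eta_0}
+\int_0^t\pair{\K_s}{(\partial_s+\A_{\beta,\xi})\eta_s}\,\dd s
+\sum_i\int_0^t\pair{\K_s}{\Lie_{\xi_i}\eta_s}\,\dd W^i_s .
\end{equation}
For $\eta=f(t)\theta(x)$, with $f$ smooth and $\theta$ a test form, this is
It\^o's product rule. Finite sums of such products approximate a general $\eta$
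in such a way that $\eta,D\eta$ converge uniformly and $\partial_t\eta,D^2\eta$
converge in $L^q$. To see this, extend $\eta$ constantly in time, mollify it in
$(t,x)$, and approximate the result in $C^2$ by polynomials times a fixed
spatial cut-off. Since $Q\in L^q_{loc}$, the claim follows from \eqref{gencoord}
and \eqref{cont}.

\step{Step 2. The chain rule.}
Fix a test form $\theta$. For $\eps>0$, let
$\eta^\eps:=(\Psi^\eps)^*\theta=\theta\circ\hat\Psi^\eps$. By Lemma
\ref{lem:zv}(c), $\eta^\eps$ is admissible in \eqref{weaktime}. By Lemma
\ref{lem:zv}(a), these forms are bounded in $\Hol^1$ and supported in a common
ball. Lifting \eqref{zv} by means of \eqref{liftrules}, we get
\[
(\partial_t+\A_{\beta^\eps,\xi})\hat\Psi^\eps=\lambda\hat\psi^\eps,\qquad
\hat\xi_i\cdot\nabla\hat\Psi^\eps=Z_i^\eps:=\widehat{\xi_i\cdot D\Psi^\eps},
\]
where the operator \eqref{gen} acts on each component of $\hat\Psi^\eps$. The
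chain rule now gives
\begin{equation}\label{chain}
\begin{aligned}
\Lie_{\xi_i}\eta^\eps&=Z_i^\eps\cdot(\nabla\theta)(\hat\Psi^\eps),\\
(\partial_t+\A_{\beta^\eps,\xi})\eta^\eps
&=\lambda\hat\psi^\eps\cdot(\nabla\theta)(\hat\Psi^\eps)
+\tfrac12\sum_i(\nabla^2\theta)(\hat\Psi^\eps)(Z_i^\eps,Z_i^\eps).
\end{aligned}
\end{equation}

\step{Step 3. The limit.}
The right-hand sides of \eqref{chain} contain at most two derivatives of
$\Psi^\eps$. By Lemma \ref{lem:zv}(b), these $m$-forms converge uniformly in
$(t,x)$ to the same expressions with $\eps=0$. By \eqref{newcoef} and
\eqref{liftrules}, $Z_i=\hat\sigma_i\circ\hat\Psi$ and
$\lambda\hat\psi=\hat\mu\circ\hat\Psi$. The limits are therefore
$\Psi^*\Lie_{\sigma_i}\theta$ and $\Psi^*\A_{\mu,\sigma}\theta$. Taking
\eqref{error} into account, we have shown that
\begin{gather*}
\eta^\eps\to\Psi^*\theta\quad\text{and}\quad
\Lie_{\xi_i}\eta^\eps\to\Psi^*\Lie_{\sigma_i}\theta\quad\text{uniformly},\\
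(\partial_t+\A_{\beta,\xi})\eta^\eps\to\Psi^*\A_{\mu,\sigma}\theta
\quad\text{in }L^q([0,T]\times\R^n).
\end{gather*}
By \eqref{cont}, we may pass to the limit in \eqref{weaktime}. By \eqref{cov},
the result is \eqref{weak} for the process $\Psi_*\K\in\LL^p$ and the
coefficients $(\mu,\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Corollary \ref{cor:flow} with $\eps=0$ provides the flow. Let $\K'$ be any
$L^p$-solution with datum $\K_0$. By Propositions \ref{prop:conj} and
\ref{prop:regular}, both $(\Psi_t)_*\K'_t$ and $(\varphi_t)_*(\Psi_0)_*\K_0$
solve $\Eq(\mu,\sigma)$, with the same datum. By Proposition \ref{prop:energy},
they coincide. Hence, by \eqref{flowconj},
\[
\K'_t=(\Psi_t^{-1}\circ\varphi_t\circ\Psi_0)_*\K_0=(\phi_t)_*\K_0=\K_t
\qquad\text{in }\LL^p.
\]
A solution $\K'$ exists by Proposition \ref{prop:exist}. So $\K$ is a solution,
and it is the only one.

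The process $\K$ is adapted to the filtration of $W$ because $\phi$ is, and the
bound in (i) is \eqref{uniform} with $\eps=0$. Almost surely, $\phi_t^*\theta$
is continuous in $(t,x)$ and supported in the compact set
$\bigcup_t\phi_t^{-1}(\supp\theta)$. Thus
$\pair{\K_t}\theta=\pair{\K_0}{\phi_t^*\theta}$ is continuous in $t$, which
completes (i). Two versions with continuous pairings almost surely agree, at all
times, on a countable dense family of test forms. This completes (ii). Finally,
(iii) follows from $\K_t=(\phi_t^{-1})^*\K_0$ and the joint continuity of
$\phi_t^{-1}$ and $D\phi_t^{-1}$.
\end{proof}

\begin{remark}
The proofs of Propositions \ref{prop:energy} and \ref{prop:conj} hold without
change for $p=\infty$, $q=1$. In particular, under Hypothesis \ref{h1}, bounded
solutions of the scalar equation are unique whenever $\dv b\in L^1_{loc}$, for
every $\alpha\in(0,1)$.
\end{remark}

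\section{Ill-posedness without noise}

Parts (ii) and (iii) of Theorem \ref{thm:main} fail when all the $\xi_i$ vanish
\cite[Theorem 7]{BT}. This fact is independent of the proof above. We include a
brief verification, using the drifts of \cite{BT} up to a constant factor.

\begin{proposition}
Let $\xi_i=0$ for all $i$, and let $\alpha\in(0,1)$.
\begin{enumerate}[(i)]
\item If $kp<n$ and $(1-\alpha)q<n$, there is an autonomous
$b\in C^\alpha_b\cap W^{1,q}_{loc}$ for which the zero datum has infinitely many
$L^p$-solutions that are discontinuous in time and in space.
\item If $0<k<n$ and $(1-\alpha)p<1$, there are an autonomous divergence-free
$b\in C^\alpha_b\cap W^{1,q}_{loc}$ and an $L^p$-solution with smooth compactly
supported datum that is unbounded near the origin at every positive time.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g(r):=\min(|r|,1)^\alpha$.

(i) Put $\pi(x)=x/|x|$, $b=g(|x|)\pi$ and $\tau(x)=\int_0^{|x|}\dd r/g(r)$. Then
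$|Db|\le C|x|^{\alpha-1}\in L^q_{loc}$. For a nonzero smooth $k$-form $\omega$
on the unit sphere, let $\K_t:=\mathbf 1_{\{\tau<t\}}\pi^*\omega$. This form
lies in $L^p$ because $|\pi^*\omega|\le C|x|^{-k}$, and it jumps across the
moving sphere $\{\tau=t\}$.

Away from the origin, $b$ is locally Lipschitz, $b\cdot D\tau=1$, and
$\Lie_b\pi^*\omega=0$ since $b$ is radial. So $f(t-\tau)\pi^*\omega$ solves the
equation there for smooth $f$, and by approximation $\K$ solves it weakly. To
include the origin, multiply the test form by a cut-off that vanishes for
$|x|\le\delta$ and equals $1$ for $|x|\ge2\delta$. The gradient of the cut-off
contributes $O(\delta^{n-k-1+\alpha})$, which tends to zero as $k\le n-1$. The
other terms converge by dominated convergence.

(ii) Put $b=g(x_1)e_2$, and let $\chi\in C_0^\infty(\R^n)$ equal $1$ near the
origin. Consider
\[
\K_t:=\chi\big(x-tg(x_1)e_2\big)\,\big(\dd x_2-tg'(x_1)\,\dd x_1\big)
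\wedge\dd x_3\wedge\dots\wedge\dd x_{k+1}.
\]
If $g$ is replaced by a mollification, this is the push-forward of $\K_0$ by a
smooth shear flow, hence a solution for the mollified drift. Since $g'\in L^p$
and $q\le p$, we may remove the mollification in \eqref{weak}. Finally, $g'$ is
unbounded near $0$.
\end{proof}

\end{document}
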